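\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}\setlist[enumerate]{label={\rm(\roman*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\supp}{supp}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cU}{{\mathcal U}}

\title{Robust sender-optimal cheap talk\\ with any number of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a cheap-talk game with finitely many actions and state-independent sender preferences, the sender's highest equilibrium payoff is attained in an equilibrium that is robust to slight state dependence. Steg, Garashli, Greinecker, and Kuzmics proved this for two states and left the general case open. We prove it for every finite state space, with no genericity assumption, and for every Polish state space under bounded measurable perturbations. With infinitely many actions it can fail, already for three states.
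\end{abstract}

\section{Introduction}

An informed sender who wants the same thing in every state of the world can still be worth listening to. \citet{CH10} made this point in the cheap-talk model of \citet{CS82}. \citet{LR20} determined how much such a sender can gain: the highest equilibrium payoff is the quasiconcave envelope of the sender's value function, evaluated at the prior. The equilibria behind this formula leave the sender exactly indifferent among all messages in all states. One may therefore doubt that the formula says anything about a sender whose preferences are only approximately independent of the state.

\citet*{SGGK} address this doubt. They call an equilibrium \emph{robust} if, arbitrarily close to the given sender utility function, there are open sets of state-dependent utility functions that admit equilibria with nearly the same outcome. Many equilibria fail this test. Their main theorem says that, with two states, some sender-optimal equilibrium passes it. For three or more states they report neither a proof nor a counterexample (see their Section~6).

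We show that the theorem holds for any number of states, including a continuum. With finitely many states we also strengthen its conclusion in two ways. First, the prior and the receiver's preferences may be perturbed as well. Second, suppose that only one action gives the sender exactly the optimal value. Then the share of nearby games that have an almost optimal equilibrium stays bounded away from zero as the perturbations shrink, and the perturbation may be the sender's private information.

The difficulty lies in choosing the equilibrium. We first dilute the messages that recommend the sender's most preferred actions until their posteriors lie on a common supporting hyperplane. Subject to this, we maximize the \emph{receiver's} payoff. At a vertex solution of this linear program, the receiver's mixed actions can be adjusted to absorb small changes in the sender's preferences.

The closest work with many states is \citet{Barton}. He adds a term $\epsilon w$ to the sender's utility, where $w$ depends on the state and may be privately known. He asks which equilibria can be approximated, as $\epsilon\to0$, for all $w$ in a fixed open set. This requires the graph that links states to the messages sent in them to be acyclic, and generically such equilibria are exactly those whose graph is a tree. His criterion does not settle our question, because every sender-optimal equilibrium may have a cycle (Example~2 below). We borrow his form of perturbation in Theorem~\ref{thm:cone}. Dilution as a source of credibility is the idea of \citet{LR20}, and deriving persistence from a rank condition goes back to \citet{Harsanyi}. Other notions of robustness are studied by \citet{DK21}, whose sender has private but state-independent preferences, and by \citet*{AGS23}, whose receiver has private information.

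Section~\ref{sec:model} sets up the model, and Section~\ref{sec:examples} explains the two steps of the construction by examples. Section~\ref{sec:results} states the main result and reduces it to two propositions. Section~\ref{sec:extensions} treats infinite state spaces and perturbations of the whole game. Section~\ref{sec:discussion} shows that several further strengthenings are false. The longer proofs are in the Appendix.

\section{The model}\label{sec:model}

We use the model of \citet{SGGK}. A \emph{cheap-talk game} $\Gamma=\langle\Theta,\mu_0,A,u_S,u_R\rangle$ consists of a finite set of states $\Theta$, a prior $\mu_0\in\Delta\Theta$ with full support, a finite set of actions $A$, and utility functions $u_S,u_R\colon A\times\Theta\to\R$. Knowing the state, the sender sends a costless message, after which the receiver acts.

We write $u_S(\theta)=u_S(\cdot,\theta)\in\R^A$ and $f_a=u_R(a,\cdot)\in\R^\Theta$. It is convenient not to normalize beliefs. For $x\in\R_+^\Theta$, the receiver's best replies are
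\[
A(x)=\argmax_{a\in A}f_a\cdot x,
\]
so that $A(0)=A$. All norms are supremum norms, and $\one$ is a vector of ones.

\begin{definition}
An \emph{equilibrium} consists of a finitely supported $p\in\Delta\Delta\Theta$ and a map $\rho\colon\supp p\to\Delta A$ such that, for all $\mu,\mu'\in\supp p$,
\begin{enumerate}
\item the mean of $p$ is $\mu_0$,
\item $\supp\rho(\mu)\subseteq A(\mu)$, and
\item $u_S(\theta)\cdot\rho(\mu)\geq u_S(\theta)\cdot\rho(\mu')$ whenever $\mu(\theta)>0$.
\end{enumerate}
Its \emph{outcome} is $(p,s^*)$, where $s^*(\theta)=\max_{\mu\in\supp p}u_S(\theta)\cdot\rho(\mu)$ is the sender's interim payoff.
\end{definition}

We often describe an equilibrium by a finite message set $M$, a \emph{strategy} $\sigma\colon\Theta\to\Delta M$, and mixed actions $(r_m)_{m\in M}$. Message $m$ induces the unnormalized posterior $x_m(\theta)=\mu_0(\theta)\sigma(m|\theta)$. The requirements are that $\supp r_m\subseteq A(x_m)$ and that $\sigma(\cdot|\theta)$ uses only messages maximizing $u_S(\theta)\cdot r_m$. The two descriptions yield the same outcomes \citep[Appendix~A.1]{SGGK}.

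\subsection{Robustness}

Let $\cU=\R^{A\times\Theta}$ be the space of sender utility functions, and give $\Delta\Delta\Theta$ the weak topology.

\begin{definition}[\citealp{SGGK}]\label{def:robust}
An equilibrium with outcome $(p,s^*)$ is \emph{robust} if, for all neighborhoods $U$ of $u_S$, $V$ of $p$, and $W$ of $s^*$, there is a nonempty open set $U'\subseteq U$ such that every $\tilde u_S\in U'$ admits an equilibrium with outcome in $V\times W$. It is \emph{fully robust} if $U'$ can always be chosen to contain $u_S$.
\end{definition}

\subsection{Transparent games}\label{sec:transparent}

The game is \emph{transparent} if $u_S(\theta)$ is the same vector $v_S\in\R^A$ in every state. All messages sent in an equilibrium then give the sender the same payoff. By \citet{LR20}, the highest such payoff, $c(\mu_0)$, is the value at $\mu_0$ of the quasiconcave envelope of $\mu\mapsto\max v_S(A(\mu))$.

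We need an ordinal form of their result. Fix a strict total order $\succ$ on $A$ such that $v_S(a)>v_S(b)$ implies $a\succ b$. Say that $B\subseteq A$ \emph{covers} the prior if $\mu_0=\sum_{a\in B}x_a$ for some $x_a\in\R_+^\Theta$ with $a\in A(x_a)$. Pooling messages with a common best reply preserves that best reply. Hence $B$ covers the prior exactly when, under some strategy, every message has a best reply in $B$.

The set $A$ covers the prior, the empty set does not, and supersets of covering sets cover. So there is a unique \emph{pivotal action} $a^*$ such that, with
\[
G=\{a:a\succ a^*\},\qquad H=G\cup\{a^*\},\qquad L=A\setminus H,
\]
the set $H$ covers the prior and $G$ does not. We call the actions in $L$ \emph{low}. If $s$ is an equilibrium payoff, then $\{a:v_S(a)\geq s\}$ covers the prior, and so $s\leq v_S(a^*)$. This bound is attained, as our construction will confirm. Thus $c(\mu_0)=v_S(a^*)$.

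\section{Basic examples}\label{sec:examples}

Example~1 is a three-state version of the leading example of \citet{LR20}. The states $\theta_1,\theta_2,\theta_3$ are equally likely, $A=\{0,1,2,3\}$, and $v_S(a)=a$. Action $0$ always pays the receiver $3$. Action $i\geq1$ pays $4$ in state $\theta_i$ and nothing otherwise, so it is optimal when $\mu(\theta_i)\geq\frac34$. The pivotal action is $1$.

The posteriors $(1,0,0)$, $(0,\frac34,\frac14)$, and $(0,\frac14,\frac34)$ support a sender-optimal equilibrium, but not a robust one. To see this, we may keep the posteriors fixed \citep[Lemma~1]{SGGK}. Let $k_2,k_3>0$ be the probabilities of actions $2$ and $3$ at the last two posteriors, and let $e_i=\tilde u_S(i,\cdot)-\tilde u_S(0,\cdot)$. Indifference requires $k_2e_2=k_3e_3$ in both $\theta_2$ and $\theta_3$. The ratio $e_2/e_3$ must then be the same in these two states, which cannot hold on an open set of utility functions.

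Instead, let the sender recommend $2$ in $\theta_2$, recommend $3$ in $\theta_3$, and randomize uniformly over $1$, $2$, and $3$ in $\theta_1$. The posteriors are $(1,0,0)$, $(\frac14,\frac34,0)$, and $(\frac14,0,\frac34)$. Now the sender needs to be indifferent only in $\theta_1$, and $k_2$ and $k_3$ can be adjusted to achieve that. The feature that generalizes is geometric. The linear function given by $\eta=(-3,1,1)$ is negative at the prior and nonnegative wherever $2$ or $3$ is optimal. The new posteriors for $2$ and $3$ lie where it vanishes.

Example~2 shows that this feature is not enough. Let $\Theta=\{0,1\}$ with a uniform prior, $A=\{0,\frac14,\frac12,\frac34,1\}$, and $u_R(a,\theta)=-(a-\theta)^2$. The sender values the five actions, from left to right, at $1,3,0,4,2$. Identifying a belief with the probability of state $1$, the receiver switches actions at $\frac18,\frac38,\frac58,\frac78$. The pivotal action is $\frac14$, and $c(\mu_0)=3$. A sender-optimal equilibrium must use posteriors in both $[\frac18,\frac38]$ and $\{\frac58,\frac78\}$, and no others. All of these have full support, so the graph of \citet{Barton} has a cycle.

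Here the hyperplane condition places the right posterior at $\frac58$ and leaves the left one free. By Proposition~2 of \citet{SGGK}, the only robust choice is $\frac18$. This is also the choice the receiver likes best.

\section{Main result}\label{sec:results}

\begin{theorem}\label{thm:main}
Every finite transparent cheap-talk game has a robust equilibrium in which the sender obtains $c(\mu_0)$.
\end{theorem}

Definition~\ref{def:robust} allows the sets $U'$ to become very thin as they approach $u_S$. When no other action is tied with the pivotal one, we can say more.

\begin{theorem}\label{thm:cone}
Let $\Gamma$ be a finite transparent game in which exactly one action has sender utility $c(\mu_0)$. There is a sender-optimal equilibrium $(p,\rho)$ with the following property. For every $\delta>0$ there are a nonempty open set $O\subseteq\cU$ and $\bar\epsilon>0$ such that, for all $\epsilon\in(0,\bar\epsilon)$:
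\begin{enumerate}
\item For every $w\in O$, the utility function $u_S+\epsilon w$ admits an equilibrium with belief distribution $p$ and all interim payoffs within $\delta$ of $c(\mu_0)$.
\item The same holds if $w$ is drawn from any Borel distribution on $O$, independently of the state, and is observed only by the sender.
\end{enumerate}
\end{theorem}

In part~(ii), $p$ is the distribution of the receiver's beliefs about $\theta$. Part~(i) implies that the utility functions admitting such an equilibrium fill at least a fixed positive fraction of every small ball around $u_S$.

The set $O$ has to depend on $\delta$. In Example~2, suppose equilibrium payoffs for $u_S+\epsilon w$ tend to $3$ as $\epsilon\to0$. Indifference in both states gives $(w(0)-w(1))\cdot(r-r')=0$, where $r$ and $r'$ are the mixed actions at a left and a right posterior. In the limit, $r$ is the pure action $\frac14$, and $r'$ is one of two fixed mixtures. So $w$ lies in a union of two hyperplanes.

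To prove the theorems, we separate the receiver's side of the problem from the sender's. Messages are named after actions in $H$, and the link between the two sides is a record of who may play what.

\begin{definition}
A \emph{pattern} consists of a message set $M$ with $a^*\in M\subseteq H$ and, for each $a\in M$, sets $T_a\subseteq\Theta$ and $L_a\subseteq L$, such that $\bigcup_aT_a=\Theta$ and $L_a\neq\emptyset$ for $a\neq a^*$. We put $B_a=\{a\}\cup L_a$. A strategy $\sigma\colon\Theta\to\Delta M$ \emph{fits} the pattern if, for all $a\in M$, message $a$ is sent only in states in $T_a$, and $B_a\subseteq A(x_a)$.
\end{definition}

\begin{definition}\label{def:regular}
Let $F$ be the set of states that belong to at least two of the sets $T_a$. The pattern is \emph{regular} if there are vectors $g_b\in\R^F$, $b\in L$, for which the system
\begin{equation}\label{eq:regular}
\sum_{a\in M}y_a=0,\qquad\sum_{a\in M}\gamma_a=0,\qquad
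\one\cdot y_a=0,\qquad g_b\cdot y_a=\gamma_a\quad(a\in M,\ b\in L_a)
\end{equation}
has only the zero solution. The unknowns are numbers $\gamma_a$ and vectors $y_a\in\R^F$ that vanish outside $T_a$.
\end{definition}

Solutions of \eqref{eq:regular} will correspond to linear dependencies among the sender's indifference conditions, with $g_b$ describing how the utility of the low action $b$ varies with the state. Note that regularity is a property of the pattern alone. The next two propositions show that a regular pattern is always available and that it suffices.

\begin{proposition}\label{prop:receiver}
Every finite transparent game has a regular pattern and a strategy $\sigma$ that fits it, with $T_a=\{\theta:\sigma(a|\theta)>0\}$ for all $a\in M$.
\end{proposition}

\begin{proposition}\label{prop:sender}
Fix a regular pattern, $\delta>0$, and $v\in\R^A$ with $v(a)>v(a^*)$ for all $a\in G$ and $v(b)<v(a^*)$ for all $b\in L$. There are an open ball $O\subseteq\cU$ and $\bar\epsilon>0$ with the following property. If $w\in O$, $0<\epsilon<\bar\epsilon$, and $\tilde u_S(\theta)=v+\epsilon w(\theta)$, then there are $r_a\in\Delta B_a$, $a\in M$, such that
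\begin{equation}\label{eq:senderIC}
\tilde u_S(\theta)\cdot r_a=\max_{a'\in M}\tilde u_S(\theta)\cdot r_{a'}\in\bigl(v(a^*)-\delta,\,v(a^*)+\delta\bigr)\qquad(a\in M,\ \theta\in T_a).
\end{equation}
\end{proposition}

The proofs are in Appendices~\ref{app:receiver} and~\ref{app:sender}. Proposition~\ref{prop:receiver} is the central step. We choose $\eta$ as in Example~1, confine the posteriors for actions in $G$ to the hyperplane $\eta\cdot x=0$, and take a receiver-optimal vertex of the resulting polytope. The vectors $g_b$ are then built from the receiver's own utility function and the multipliers of this linear program. With that choice, a nonzero solution of \eqref{eq:regular} would give a segment of feasible points with the vertex in its interior.

For Proposition~\ref{prop:sender}, observe that action $a\in M$ is played only after message $a$. By choosing its utility state by state, we can make the sender willing to send $a$ exactly on $T_a$. Regularity then lets the implicit function theorem extend this from one perturbation to an open set.

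\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Take the pattern and the strategy $\sigma$ from Proposition~\ref{prop:receiver}, and let $p$ be the induced belief distribution. Each $B_a$ contains an action worth at least $v_S(a^*)$ and an action worth at most $v_S(a^*)$. It therefore carries a mixture worth exactly $v_S(a^*)$. These mixtures and $\sigma$ form an equilibrium, which is sender-optimal by the bound in Section~\ref{sec:transparent}.

Let $\delta>0$. Choose $v\in\R^A$ strictly increasing in $\succ$ with $\norm{v-v_S}<\delta$, and apply Proposition~\ref{prop:sender} to $v$ and $\delta$. For a small enough $\epsilon>0$, the nonempty open set
\[
U'=\{v+\epsilon w:w\in O\}
\]
lies within $2\delta$ of $u_S$. For each $\tilde u_S\in U'$, the strategy $\sigma$ and the mixed actions $r_a$ form an equilibrium. Indeed, the receiver best replies because $\sigma$ fits the pattern, and the sender does so by \eqref{eq:senderIC}. The belief distribution is $p$, and all interim payoffs are within $2\delta$ of $c(\mu_0)$. As $\delta$ was arbitrary, the equilibrium is robust. \qed

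\medskip
Under the hypothesis of Theorem~\ref{thm:cone} we may take $v=v_S$, which proves part~(i) of that theorem. Part~(ii) is proved in Appendix~\ref{app:private}.

\section{More states and more perturbations}\label{sec:extensions}

In a regular pattern, the sender needs to be indifferent in only a few states. System \eqref{eq:regular} has at least $2\abs F+\abs M$ unknowns and $\abs F+1+\abs M+\sum_a\abs{L_a}$ equations. Regularity therefore implies
\begin{equation}\label{eq:few}
\abs F\leq1+\sum_{a\in M}\abs{L_a}\leq\abs A^2.
\end{equation}
This bound does not involve $\abs\Theta$, which allows us to pass to infinite state spaces.

Let $\Theta$ be a Polish space with a Borel prior, and keep $A$ finite. Let $u_R$ be bounded and measurable, and let $\cU$ be the space of bounded measurable functions on $A\times\Theta$. We describe equilibria by measurable strategies with finitely many messages, each of positive probability, and we require the sender to optimize in every state. Utility functions and interim payoffs are compared in the supremum norm. With $f_j\cdot x_a$ read as $\int f_j\,\sigma(a|\cdot)\,d\mu_0$, the pivotal action is defined as before, and $v_S(a^*)$ again bounds all equilibrium payoffs.

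\begin{theorem}\label{thm:polish}
Every transparent cheap-talk game with a Polish state space and finitely many actions has a robust sender-optimal equilibrium.
\end{theorem}

Returning to finite games, an analyst who is unsure about the sender's preferences may be just as unsure about the other primitives. This does not change the conclusion.

\begin{theorem}\label{thm:all}
Every finite transparent game has a sender-optimal equilibrium that satisfies Definition~\ref{def:robust} with $U$ and $U'$ taken in the space of all triples $(\mu_0,u_S,u_R)$.
\end{theorem}

The proofs are in Appendices~\ref{app:polish} and~\ref{app:all}.

\section{Discussion}\label{sec:discussion}

With finitely many actions, the quasiconcave envelope gives the highest robustly attainable payoff regardless of the number of states. We close by asking how much further this can go.

One cannot replace robustness by full robustness. \citet[Proposition~4]{SGGK} show this for two states. Making the sender slightly hostile to the receiver shows it in general.

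\begin{proposition}\label{prop:full}
In a finite transparent game, the sender's payoff in any fully robust equilibrium lies in $\co v_S(A(\mu_0))$, and so is attainable without communication.
\end{proposition}

Nor does Theorem~\ref{thm:main} extend to the whole class studied by \citet{LR20}, who allow compact metrizable sets of actions and states. Finiteness of $A$ matters, and so does the fact that Theorem~\ref{thm:polish} admits discontinuous perturbations.

\begin{proposition}\label{prop:sharp}
There are transparent games with continuous utility functions and $c(\mu_0)=1$ of the following two kinds.
\begin{enumerate}
\item There are three states, $A$ is a compact metric space, and every robust equilibrium pays the sender $0$. This holds both for continuous and for bounded measurable perturbations.
\item There are three actions, $\Theta=[0,1]$, and no sender-optimal equilibrium is robust if $\cU$ is restricted to continuous functions.
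\end{enumerate}
\end{proposition}

Finally, for two states \citet[Proposition~3]{SGGK} give a simple test for whether a payoff below the optimum is robustly attainable. Unless $\mathrm P=\mathrm{NP}$, there is no efficient test in general. Hardness results for other questions about cheap talk are due to \citet*{BTXZ}.

\begin{proposition}\label{prop:hard}
It is NP-hard to decide whether a given equilibrium payoff of a finite transparent game is attained in a robust equilibrium, even with three actions.
\end{proposition}

Two questions remain open here. Regular patterns give a sufficient condition for robustness, and we have not characterized all robust equilibria. We also do not know whether Theorem~\ref{thm:cone} holds when several actions are tied at $c(\mu_0)$.

\appendix

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:receiver}}\label{app:receiver}

For $a\in H$, define the polyhedral cone
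\[
C_a=\bigl\{x\in\R_+^\Theta:(f_a-f_b)\cdot x\geq0\text{ for all }b\in L\cup\{a^*\}\bigr\}.
\]
Let $K=\sum_{a\in G}C_a$, with $K=\{0\}$ if $G$ is empty. This is again a polyhedral cone.

\medskip\noindent
{\bfseries\itshape The hyperplane.}
If $x\in C_a$ for some $a\in G$, then the action in $G$ that the receiver likes best at $x$ belongs to $A(x)$. Since $G$ does not cover the prior, it follows that $\mu_0\notin K$. Since $H$ does, $\mu_0=z+z^*$ for some $z\in K$ and $z^*\in C_{a^*}$.

Let $\bar t$ be the largest $t\in[0,1]$ with $z+tz^*\in K$. Then $\bar t<1$. The cone $K$ is defined by finitely many homogeneous inequalities, and by the maximality of $\bar t$ one of them, say $\eta\cdot x\geq0$, binds at $z+\bar tz^*$ and has $\eta\cdot z^*<0$. Thus
\begin{equation}\label{eq:eta}
\eta\cdot x\geq0\text{ for all }x\in K,\qquad\eta\cdot\mu_0=(1-\bar t)\,\eta\cdot z^*<0.
\end{equation}
Consider the polytope
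\[
X=\Bigl\{(x_a)_{a\in H}\in\prod_{a\in H}C_a:\ \sum_{a\in H}x_a=\mu_0,\ \ \eta\cdot x_a=0\text{ for all }a\in G\Bigr\}.
\]
To see that it is nonempty, write $z+\bar tz^*=\sum_{a\in G}x_a$ with $x_a\in C_a$ and put $x_{a^*}=(1-\bar t)z^*$. The numbers $\eta\cdot x_a$, $a\in G$, are nonnegative and sum to zero, so each is zero.

\medskip\noindent
{\bfseries\itshape The pattern.}
Maximize $\sum_{a\in H}f_a\cdot x_a$ over $X$, and among the maximizers maximize $\one\cdot x_{a^*}$. The solutions form a face of $X$, so we can fix a solution $x$ that is a vertex of $X$. Let $M=\{a\in H:x_a\neq0\}$ and, for $a\in M$,
\[
T_a=\supp x_a,\qquad L_a=L\cap A(x_a),\qquad\sigma(a|\theta)=x_a(\theta)/\mu_0(\theta).
\]

We have $\eta\cdot x_{a^*}=\eta\cdot\mu_0<0$, so $a^*\in M$ and $x_{a^*}\notin K$. If the receiver weakly preferred some $a\in G$ to $a^*$ at $x_{a^*}$, we would have $x_{a^*}\in C_a\subseteq K$. Hence $a^*\in A(x_{a^*})$.

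Now let $a\in M\cap G$. If some $a'\in G$ were strictly better than $a$ at $x_a$, then $x_a\in C_{a'}$. Adding $x_a$ to $x_{a'}$ and replacing $x_a$ by zero would give a point of $X$ with a higher first objective. So $a\in A(x_a)$. If $a^*$ were as good as $a$ at $x_a$, then $x_a\in C_{a^*}$. Moving $x_a$ to $x_{a^*}$ in the same way would preserve the first objective and raise the second. So $(f_a-f_{a^*})\cdot x_a>0$.

Consequently, for every $a\in M$, the constraints of $C_a$ that bind at $x_a$ are those for $b\in L_a$ and the nonnegativity constraints outside $T_a$. (We ignore the trivial constraint $b=a^*$ in $C_{a^*}$.)

For $a\in M\cap G$, the point $x_a$ minimizes $\eta$ on $C_a$, by \eqref{eq:eta}. Linear programming duality gives
\begin{equation}\label{eq:dual1}
\eta=\sum_{b\in L_a}\lambda_{ab}(f_a-f_b)+\nu_a,
\end{equation}
where $\lambda_{ab}\geq0$ and $\nu_a\in\R_+^\Theta$ vanishes on $T_a$. Since $\eta\cdot\mu_0<0$, we have $\eta\neq\nu_a$, and so $\sum_{b\in L_a}\lambda_{ab}>0$. In particular, $L_a\neq\emptyset$. We have thus defined a pattern, and $\sigma$ fits it.

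\medskip\noindent
{\bfseries\itshape Regularity.}
Apply duality to the maximization of the first objective over $X$. There are $\phi\in\R^\Theta$, numbers $\lambda'_{ab}\geq0$, and numbers $\zeta_a$ with $\zeta_{a^*}=0$ such that, for every $a\in M$,
\begin{equation}\label{eq:dual2}
\phi=f_a+\sum_{b\in L_a}\lambda'_{ab}(f_a-f_b)+\zeta_a\eta\qquad\text{on }T_a.
\end{equation}
We claim that the system
\begin{equation}\label{eq:witness}
\sum_{a\in M}y_a=0,\quad\sum_{a\in M}\gamma_a=0,\quad
\eta\cdot y_a=0,\quad(f_b-\phi)\cdot y_a=\gamma_a\quad(a\in M,\ b\in L_a),
\end{equation}
with $y_a\in\R^\Theta$ vanishing outside $T_a$, has only the zero solution.

Take any solution. When $L_a\neq\emptyset$, the last equations show that $D_a=(f_a-f_b)\cdot y_a$ is the same for all $b\in L_a$. Multiplying \eqref{eq:dual2} by $y_a$ and subtracting $f_b\cdot y_a$ gives
\begin{equation}\label{eq:gamma}
-\gamma_a=\Bigl(1+\sum_{b\in L_a}\lambda'_{ab}\Bigr)D_a.
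\end{equation}
For $a\in M\cap G$, multiplying \eqref{eq:dual1} by $y_a$ gives $0=D_a\sum_b\lambda_{ab}$. So $D_a=0$, and $\gamma_a=0$ by \eqref{eq:gamma}. Since the $\gamma_a$ sum to zero, also $\gamma_{a^*}=0$. If $L_{a^*}\neq\emptyset$, then \eqref{eq:gamma} now yields $D_{a^*}=0$, because the factor in parentheses is at least one.

Hence $(f_a-f_b)\cdot y_a=0$ for all $a\in M$ and $b\in L_a$. Put $y_a=0$ for $a\in H\setminus M$. Moving from $x$ in the direction $\pm y$ preserves all equations defining $X$ and all inequalities that bind at $x$. So $x\pm\tau y\in X$ for small $\tau>0$. As $x$ is a vertex, $y=0$, which proves the claim.

Injectivity of a linear map survives small changes in its coefficients. The claim therefore remains true when $\eta$ is replaced in \eqref{eq:witness} by a nearby vector $\eta'$ with no zero entry. Define $g_b(\theta)=(f_b(\theta)-\phi(\theta))/\eta'(\theta)$ for $\theta\in F$. Given a solution of \eqref{eq:regular}, extend each $y_a$ by zero to $\Theta$ and divide it entrywise by $\eta'$. The result solves the modified system \eqref{eq:witness}, so it is zero. The pattern is regular. \qed

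\subsection{Proof of Proposition~\ref{prop:sender}}\label{app:sender}

The proof uses finiteness of $F$ but not of $\Theta$. It thus also applies in the setting of Theorem~\ref{thm:polish}, where we require the sets $T_a$ to be measurable and make finiteness of $F$ part of regularity.

\medskip\noindent
{\bfseries\itshape The center of the ball.}
If $L_{a^*}=\emptyset$, put $\ell^0=v(a^*)$. Otherwise choose $\ell^0\in(v(a^*)-\delta,v(a^*))$ larger than $v(b)$ for all $b\in L$. In either case, for each $a\in M$ there is a mixed action $r_a^0$ with support exactly $B_a$ and $v\cdot r_a^0=\ell^0$.

Take $g_b$ from Definition~\ref{def:regular}, extended by zero outside $F$. Define
\[
w^0(b,\cdot)=(\ell^0-v(b))\,g_b\quad(b\in L),\qquad w^0(a,\cdot)=0\quad(a\in H\setminus M).
\]
For $a\in M$, the only action in $B_a$ that is not low is $a$, and $r_a^0(a)>0$. So we can define $w^0(a,\cdot)$ by the requirement
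\begin{equation}\label{eq:center}
w^0(\theta)\cdot r_a^0=\begin{cases}0&\text{if }\theta\in T_a,\\-1&\text{if }\theta\notin T_a.\end{cases}
\end{equation}
The function $w^0$ is measurable and takes finitely many values.

\medskip\noindent
{\bfseries\itshape The indifference equations.}
Given $(w,\epsilon)$, consider the following equations in the unknowns $r_a\in\R^{B_a}$, $t\in\R^M$, $\ell\in\R$, and $\psi\in\R^F$:
\begin{equation}\label{eq:system}
\one\cdot r_a=1,\qquad v\cdot r_a=\ell+\epsilon t_a,\qquad w(\theta)\cdot r_a+t_a=\psi(\theta)\quad(a\in M,\ \theta\in T_a\cap F).
\end{equation}
At $(w,\epsilon)=(w^0,0)$, they are solved by $(r,t,\ell,\psi)=(r^0,0,\ell^0,0)$. We show that their Jacobian with respect to the unknowns has full row rank there.

Suppose a linear combination of its rows vanishes, with coefficients $\alpha_a$, $\gamma_a$, and $y_a(\theta)$ on the three groups of equations. Put $y_a=0$ on $F\setminus T_a$. The columns for $\psi$, $\ell$, and $t_a$ give, respectively, $\sum_ay_a=0$, $\sum_a\gamma_a=0$, and $\one\cdot y_a=0$. The column for $r_a(j)$, $j\in B_a$, gives
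\[
\alpha_a+\gamma_av(j)+\sum_{\theta\in F}y_a(\theta)w^0(j,\theta)=0.
\]
Averaging over $j$ with weights $r_a^0(j)$ and using \eqref{eq:center}, we get $\alpha_a=-\gamma_a\ell^0$. For $j=b\in L_a$, the equation then reads $(\ell^0-v(b))(g_b\cdot y_a-\gamma_a)=0$. Since $\ell^0>v(b)$, the pair $(y,\gamma)$ solves \eqref{eq:regular}. By regularity it is zero, and then so is $\alpha$.

By the implicit function theorem, \eqref{eq:system} has a solution that depends continuously on $(w,\epsilon)$ near $(w^0,0)$ and equals $(r^0,0,\ell^0,0)$ at that point.

\medskip\noindent
{\bfseries\itshape The inequalities.}
Choose the ball $O$ around $w^0$ and the number $\bar\epsilon$ so small that, for $w\in O$ and $0<\epsilon<\bar\epsilon$, each $r_a$ is positive on $B_a$ and
\begin{equation}\label{eq:close}
\abs{\ell-v(a^*)}+\epsilon<\delta,\qquad
\abs{w(\theta)\cdot r_a+t_a-w^0(\theta)\cdot r_a^0}<\tfrac12\quad(a\in M,\ \theta\in\Theta).
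\end{equation}
The second bound can be met uniformly in $\theta$ because $w^0$ is bounded. By \eqref{eq:system},
\begin{equation}\label{eq:payoff}
\tilde u_S(\theta)\cdot r_a=\ell+\epsilon\bigl(w(\theta)\cdot r_a+t_a\bigr).
\end{equation}
By \eqref{eq:center} and \eqref{eq:close}, the term in parentheses lies in $(-\frac12,\frac12)$ if $\theta\in T_a$ and is below $-\frac12$ otherwise. If $\theta$ lies in several sets $T_a$, then $\theta\in F$, and the term equals $\psi(\theta)$ for each of them. This proves \eqref{eq:senderIC}. \qed

\subsection{Proof of Theorem~\ref{thm:cone}(ii)}\label{app:private}

Take the pattern and the strategy $\sigma$ from Proposition~\ref{prop:receiver}, and use the notation of Appendix~\ref{app:sender} with $v=v_S$. Let $M_\theta=\{a:\theta\in T_a\}=\supp\sigma(\cdot|\theta)$, and let $\underline\sigma$ be the smallest positive probability used by $\sigma$.

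In \eqref{eq:system}, fix $w=w^0$ and replace $\psi(\theta)$ by $\psi(\theta)+d_a(\theta)$, where $d=(d_a(\theta))_{\theta\in F,\,a\in M_\theta}$ is a new parameter. The Jacobian is unchanged, so there is a solution that is continuous in $(d,\epsilon)$ near $(0,0)$ and equals $(r^0,0,\ell^0,0)$ there. Let $O$ be the open ball of radius $\kappa$ around $w^0$, and let $Q=\{d:\norm d\leq2\kappa/\underline\sigma\}$. Take $\kappa$ and $\bar\epsilon$ small enough that part~(i) applies and that, for all $d\in Q$, $w\in O$, and $0<\epsilon<\bar\epsilon$, the $r_a$ are mixed actions and \eqref{eq:close} holds.

Fix $\epsilon$ and write $\xi=w-w^0$. By \eqref{eq:payoff}, a sender of type $(\theta,w)$ chooses a message in $M_\theta$ and gets a payoff within $\delta$ of $c(\mu_0)$. If $\theta\notin F$, there is only one such message. If $\theta\in F$, the sender maximizes $d_a(\theta)+\xi(\theta)\cdot r_a$ over $M_\theta$. It remains to choose $d$ so that these choices can average to $\sigma(\cdot|\theta)$. For given $r$, let
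\[
h_r(d)=\sum_{\theta\in F}\Bigl(\mathbb E\max_{a\in M_\theta}\bigl[d_a(\theta)+\xi(\theta)\cdot r_a\bigr]-\sum_{a\in M_\theta}\sigma(a|\theta)d_a(\theta)\Bigr).
\]
The summand for $\theta$ is convex in $d(\theta)$ and unchanged when a constant is added to $d(\theta)$. It is at most $\kappa$ at zero, and it is always at least $\underline\sigma\,(\max_ad_a(\theta)-\min_ad_a(\theta))-\kappa$. So $h_r$ attains its global minimum in $Q$. By the theorems of Berge and Kakutani, some $d^*\in Q$ minimizes $h_{r(d^*)}$ on $Q$, and hence globally. Thus $0\in\partial h_{r(d^*)}(d^*)$.

For an expectation of integrable, finite convex functions on a Euclidean space, every subgradient is the expectation of a measurable selection of subgradients \citep{RW82}. The subgradients of the maximum above are the probability distributions over maximizers. Hence there are optimal mixed messages for the types $(\theta,w)$ whose average over $w$ is $\sigma(\cdot|\theta)$. The receiver's beliefs about $\theta$ are then those induced by $\sigma$, and each $r_a$ is a best reply. \qed

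\subsection{Proof of Theorem~\ref{thm:polish}}\label{app:polish}

It suffices to find a regular pattern and a strategy that fits it. The argument of Section~\ref{sec:proofmain} then applies, after discarding messages that are never sent.

Let $\hat\sigma\colon\Theta\to\Delta H$ be a strategy showing that $H$ covers the prior. Enumerate the atoms of $\mu_0$, of which there are at most countably many. For each $n$, consider the signal that reveals the state if it is among the first $n$ atoms and otherwise reports a draw from $\hat\sigma(\cdot|\theta)$. Let $\Gamma_n$ be the finite game whose states are the signal values of positive probability, with receiver utilities given by conditional expectations.

Each strategy in $\Gamma_n$ induces a strategy in $\Gamma$ with the same best replies to every message, and $\hat\sigma$ arises in this way. So $H$ covers the prior in $\Gamma_n$ and $G$ does not. Proposition~\ref{prop:receiver} gives a regular pattern $(M^n,T^n,L^n)$ for $\Gamma_n$, with the same pivotal action, and a strategy that fits it. Let $\sigma_n$ be the strategy this induces in $\Gamma$.

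Pass to a subsequence along which $M^n=M$ and $L_a^n=L_a$ are constant and $\sigma_n$ converges weakly in $L^2(\mu_0)^M$. The limit $\sigma$ is a strategy, since strategies form a closed convex set. The inequalities
\begin{equation}\label{eq:obedient}
\int(f_j-f_k)\,\sigma(a|\cdot)\,d\mu_0\geq0\qquad(a\in M,\ j\in B_a,\ k\in A)
\end{equation}
hold for each $\sigma_n$ and hence for $\sigma$. At every atom, $\sigma_n$ converges to $\sigma$ pointwise.

Let $F$ be the set of atoms at which $\sigma$ randomizes. For any finite $F'\subseteq F$ and all large $n$, the elements of $F'$ are states of $\Gamma_n$, and
\begin{equation}\label{eq:inherit}
\sigma(a|\theta)>0\ \text{ implies }\ \theta\in T_a^n\qquad(\theta\in F',\ a\in M).
\end{equation}
By \eqref{eq:few}, $\abs{F'}\leq\abs A^2$. So $F$ is finite, and we can fix $n$ such that \eqref{eq:inherit} holds with $F'=F$.

We now use the theorem of \citet*{DWW}. Given finitely many finite atomless measures, any measurable randomization over a finite set can be replaced by a nonrandom choice that gives each element the same mass under each measure. Apply this off the atoms, to the positive and negative parts of the measures $f_k\,d\mu_0$. It makes $\sigma$ pure outside $F$ and preserves \eqref{eq:obedient}. After a change on a null set, $\sigma$ never uses a message of probability zero.

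Put $T_a=\{\theta:\sigma(a|\theta)>0\}$. Then $\sigma$ fits the pattern $(M,T,L)$, and the states lying in several $T_a$ are exactly those in $F$. Restrict the vectors $g_b$ for $\Gamma_n$ to $F$. By \eqref{eq:inherit}, any solution of \eqref{eq:regular} extends by zero to a solution for the pattern of $\Gamma_n$, and so vanishes. The pattern is regular. \qed

\subsection{Proof of Theorem~\ref{thm:all}}\label{app:all}

Call a full-support prior together with a receiver utility function an \emph{environment}. Since the set of strategies is compact, the environments in which $G$ covers the prior form a closed set. The given environment is outside it.

Take a strategy showing that $H$ covers the prior, and add a small positive constant to $f_a$ for every $a\in H$. After each message that is sent, some action in $H$ is now strictly better than every low action. This remains true for the same strategy in all nearby environments. So, for each $n$, there is a nonempty open set $E_n$ of environments, within $1/n$ of the given one, in which $a^*$ is pivotal.

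Cover $(\Delta H)^\Theta$ by finitely many compact pieces of diameter less than $1/n$. For each piece and each regular pattern, the environments in which some strategy from the piece fits the pattern form a closed set. By Proposition~\ref{prop:receiver}, these finitely many closed sets cover $E_n$. One of them must contain a nonempty open set $E_n'\subseteq E_n$.

Along a subsequence, the selected pattern is constant and the selected pieces converge to a single strategy $\sigma$. By continuity, $\sigma$ fits the pattern in the given environment. As in Section~\ref{sec:proofmain}, it is part of a sender-optimal equilibrium, with some belief distribution $p$.

The sets $U'$ constructed in Section~\ref{sec:proofmain} depend on the pattern but not on the environment. So every game in $E_n'\times U'$ has an equilibrium whose strategy lies in the $n$th piece and whose interim payoffs are within $2\delta$ of $c(\mu_0)$. The belief distribution is weakly continuous in the prior and the strategy, so it is uniformly close to $p$ for large $n$. \qed

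\subsection{Proof of Proposition~\ref{prop:full}}

Let $(p,\rho)$ be an equilibrium for $\tilde u_S=u_S-\epsilon u_R$, where $\epsilon>0$, and let $\bar r=\sum_\mu p(\mu)\rho(\mu)$. The sender's incentive constraints give $\tilde u_S(\theta)\cdot\rho(\mu)\geq\tilde u_S(\theta)\cdot\bar r$ whenever $\mu(\theta)>0$. Average these with weights $p(\mu)\mu(\theta)$. The terms involving $v_S$ cancel, leaving
\[
\sum_{a\in A}\bar r(a)\,f_a\cdot\mu_0\ \geq\ \sum_{\mu\in\supp p}p(\mu)\max_{a\in A}f_a\cdot\mu\ \geq\ \max_{a\in A}f_a\cdot\mu_0.
\]
So $\bar r$, and with it every $\rho(\mu)$, is supported on $A(\mu_0)$. All interim payoffs are thus within $\epsilon\norm{u_R}$ of $\co v_S(A(\mu_0))$. Letting $\epsilon\to0$ proves the result. \qed

\subsection{Proofs of Propositions~\ref{prop:sharp} and~\ref{prop:hard}}

\begin{proof}[{\bfseries Proof of Proposition~\ref{prop:sharp}(i)}]
Take three equally likely states. Let $q_i$ be the belief with probability $\frac23$ on $\theta_i$ and $\frac16$ on each other state. Let $A$ consist of $\Delta\Theta$ and three isolated points $h_1,h_2,h_3$. For $q\in\Delta\Theta$, put $u_R(q,\theta)=2q(\theta)-q\cdot q$ and $v_S(q)=0$. Put $u_R(h_i,\cdot)=u_R(q_i,\cdot)$ and $v_S(h_i)=1$. Then $A(q_i)=\{q_i,h_i\}$, and $A(\mu)=\{\mu\}$ at all other beliefs. Splitting the prior into $q_1,q_2,q_3$ shows that $c(\mu_0)=1$.

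Let $s>0$ and $\norm{\tilde u_S-u_S}<s/2$, and consider an equilibrium for $\tilde u_S$ with interim payoffs above $s/2$. Every posterior must be one of the $q_i$, and all three are needed to average to the prior. They have full support, so the sender is indifferent between them in all three states. Hence the segments in $\R^3$ from $\tilde u_S(q_1,\cdot)$ to $\tilde u_S(h_1,\cdot)$ and from $\tilde u_S(q_2,\cdot)$ to $\tilde u_S(h_2,\cdot)$ meet, and their four endpoints are coplanar. The endpoints can be varied independently, so this confines $\tilde u_S$ to a closed set with empty interior. No equilibrium with payoff $s$ is robust.
\end{proof}

The remaining two proofs use games with $A=\{0,1,2\}$, $v_S(a)=a$, $f_0=0$, and $f_1+f_2<0$. Actions $1$ and $2$ are then never both optimal. Let $\norm{\tilde u_S-u_S}<\frac18$, so that $e_i=\tilde u_S(i,\cdot)-\tilde u_S(0,\cdot)$ is positive for $i=1,2$. Consider an equilibrium for $\tilde u_S$ with interim payoffs above $\frac14$. Each message that is sent leads with positive probability to exactly one action $i\in\{1,2\}$, which we call its \emph{kind}. Since $e_i>0$, this probability $k_i$ is the same for all such messages of kind $i$. If both kinds occur, then in state $\theta$ the sender uses
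\begin{equation}\label{eq:ratio}
\text{kind 1 only if }\ \frac{e_1(\theta)}{e_2(\theta)}\geq\frac{k_2}{k_1},\qquad
\text{kind 2 only if }\ \frac{e_1(\theta)}{e_2(\theta)}\leq\frac{k_2}{k_1}.
\end{equation}

\begin{proof}[{\bfseries Proof of Proposition~\ref{prop:sharp}(ii)}]
Let $\theta$ be uniform on $[0,1]$, $f_1(\theta)=\frac14-\theta$, and $f_2(\theta)=\theta-\frac34$. Revealing whether $\theta\leq\frac12$ shows that $\{1,2\}$ covers the prior, while $\{2\}$ does not. So $c(\mu_0)=1$.

In an equilibrium as above, let $\pi$ be the probability of kind~1. If $\pi>0$, the mean state given kind~1 is at most $\frac14$ and at least $\pi/2$. So $\pi\leq\frac12$, and symmetrically $1-\pi\leq\frac12$. Equality forces kind~1 to be sent almost everywhere on $[0,\frac12]$ and kind~2 almost everywhere on $[\frac12,1]$. If $\tilde u_S$ is continuous, \eqref{eq:ratio} implies that $e_1/e_2$ attains its minimum over $[0,\frac12]$ at $\frac12$. An arbitrarily small continuous dip in $\tilde u_S(1,\cdot)$ just to the left of $\frac12$ destroys this property. So it cannot hold on an open set.
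\end{proof}

\begin{proof}[{\bfseries Proof of Proposition~\ref{prop:hard}}]
Given positive integers $z_0,z_1,\dots,z_n$ with $z_0\leq Z=z_1+\dots+z_n$, it is NP-hard to decide whether some of $z_1,\dots,z_n$ sum to $z_0$ \citep{Karp}. By scaling, assume that all these integers are multiples of $n+2$. Take $2n+2$ equally likely states and
\[
f_1=(z_1,\dots,z_n,\underbrace{0,\dots,0}_{n},\,-z_0,\ z_0-Z-n-1),\qquad f_2=-\one-f_1.
\]

In an equilibrium as above with interim payoffs in $(\frac14,\frac34)$, action $0$ also has positive probability after every message that is sent. Let $\alpha(\theta)$ be the probability of kind~1 in state $\theta$. The receiver's indifference gives $f_1\cdot\alpha=0=f_2\cdot(\one-\alpha)$, that is,
\begin{equation}\label{eq:subset}
f_1\cdot\alpha=0,\qquad\one\cdot\alpha=n+1.
\end{equation}
Conversely, every solution $\alpha\in[0,1]^\Theta$ gives an equilibrium of the transparent game with payoff $\frac12$, by taking $k_1=\frac12$ and $k_2=\frac14$. One solution has $z_0/Z$ in the first $n$ entries, $1-z_0/Z$ in the next $n$, and then $1$ and $0$. So $\frac12$ is an equilibrium payoff.

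This payoff is robustly attainable if and only if \eqref{eq:subset} has a solution in $\{0,1\}^\Theta$. For necessity, note that every nonempty open set of utility functions near $u_S$ contains one for which the ratios $e_1(\theta)/e_2(\theta)$ are all distinct. By \eqref{eq:ratio}, at most one entry of $\alpha$ is then fractional. Since the entries sum to an integer, none is. For sufficiency, raise the sender's utility of action $1$ slightly where $\alpha=1$, and that of action $2$ where $\alpha=0$. The sender's incentives become strict, so the equilibrium persists on a neighborhood of this perturbation.

A solution in $\{0,1\}^\Theta$ selects $n+1$ entries of $f_1$ that sum to zero. It cannot select the last entry, the only one not divisible by $n+2$. As there are only $n$ zeros, it must select $-z_0$ together with some of $z_1,\dots,z_n$ that sum to $z_0$. Conversely, any such selection can be padded with zeros to $n+1$ entries.
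\end{proof}

\end{document}
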